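\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\tS}{\tilde S}
\newcommand{\tM}{\tilde M}
\newcommand{\tT}{\tilde T}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hypersurfaces with constant principal curvatures and $h=2$]
{A short classification of real hypersurfaces with constant principal curvatures and $h=2$ in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
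D\'\i az-Ramos and Dom\'\i nguez-V\'azquez classified the real hypersurfaces with constant principal curvatures in nonflat complex space forms whose Hopf vector field has components in exactly two principal curvature spaces. We give a short, self-contained proof of their theorem.

The Codazzi equation forces a certain cubic polynomial to have a multiple root, which cannot happen in complex projective space. In complex hyperbolic space, this root determines the principal curvatures, and the hypersurface turns out to lie at constant distance from the Hopf projection of a real linear subspace.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface that is an orbit of a group of isometries is called homogeneous. Its principal curvatures are constant, and a classical question asks how far this property characterizes it. In Euclidean and real hyperbolic spaces it does so locally, by the work of Segre \cite{Se38} and Cartan \cite{Ca38}. In spheres it does not \cite{FKM81}, although M\"unzner \cite{Mu80} found strong restrictions on the principal curvatures.

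Consider now a complex projective space $\C P^n(c)$ or a complex hyperbolic space $\C H^n(c)$, with holomorphic sectional curvature $c$ and complex structure $J$. If $\xi$ is a unit normal of a real hypersurface, then $J\xi$ is its Hopf vector field. Let $g$ be the number of distinct principal curvatures, and $h$ the number of principal curvature spaces in which $J\xi$ has a nonzero component. Hypersurfaces with $h=1$ are called Hopf. Those with constant principal curvatures are open parts of homogeneous ones, as shown by Kimura \cite{Ki86} for $\C P^n$ and by Berndt \cite{Be89} for $\C H^n$. Every homogeneous hypersurface of $\C P^n$ is Hopf \cite{Ta73}, but $\C H^n$ contains non-Hopf examples \cite{LR99}, \cite{Be98}, \cite{BB01}. Berndt and D\'\i az-Ramos \cite{BD06}, \cite{BD07} characterized those with $g=3$. The case $h=2$, with no assumption on $g$, was then settled by D\'\i az-Ramos and Dom\'\i nguez-V\'azquez \cite{DD11}. The purpose of this article is to give a simpler proof of their result.

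\begin{maintheorem}[\cite{DD11}]
Let $n\geq 2$.
\begin{enumerate}[{\rm (a)}]
\item No real hypersurface of $\C P^n(c)$ has constant principal curvatures and $h=2$.
\item If a connected real hypersurface $M$ of $\C H^n(c)$ has constant principal curvatures and $h=2$, then $g\in\{3,4\}$ and, up to a holomorphic isometry, $M$ is an open part of
\begin{itemize}
\item[(i)] the ruled minimal hypersurface $W^{2n-1}$ or a hypersurface equidistant to it, or
\item[(ii)] a tube around a Berndt--Br\"uck submanifold $W^{2n-k}$ with totally real normal bundle, where $2\leq k\leq n-1$.
\end{itemize}
Consequently, $M$ is an open part of a homogeneous hypersurface.
\end{enumerate}
\end{maintheorem}

The proof in \cite{DD11}, the only complete one we know of, computes the connection in a principal frame and eliminates variables from the polynomial identities given by the Gauss and Codazzi equations. It then bounds $g$ by a case analysis of inequalities, computes the second fundamental form of the focal set with Jacobi fields, and appeals to a rigidity theorem from \cite{BD09}.

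Our proof has three steps. First, two consequences of the Codazzi equation show that an explicit cubic $P$ has constant coefficients and a multiple root $\mu$. This already gives (a). Second, for $c=-4$, the cubic $P$ divides the minimal polynomial of the shape operator of the lift of $M$ to anti-de Sitter space. A symmetry argument shows that the only possible eigenvalue of this operator other than $\mu$ is $1/\mu$. This one fact replaces both the remaining eliminations and the inequalities. Third, we exhibit a constant real subspace of $\C^{1,n}$ from which the focal set is read off, so neither Jacobi fields nor a rigidity theorem are needed. Besides the standard equations of a hypersurface and of the Hopf map, we quote only the homogeneity of the examples.

Several ingredients have precedents. The vector field $A$ below comes from \cite{BD06} and \cite{DD11}, and the conclusions of our first step appear in \cite{DD11} in another form. The lift to anti-de Sitter space and the null eigenvector of its shape operator are central to the classification of isoparametric hypersurfaces of $\C H^n$ by D\'\i az-Ramos, Dom\'\i nguez-V\'azquez and Sanmart\'\i n-L\'opez \cite{DDS17}. After our first step one could invoke that much longer classification, but we do not use it. Restrictions on the eigenvalues of Lorentzian isoparametric hypersurfaces, as in our second step, are obtained in \cite{Xi99} and \cite{DDS17} from Hahn's version \cite{Ha84} of Cartan's formula. We use instead M\"unzner's observation \cite{Mu80} that the spectrum of a focal shape operator is symmetric about zero, and apply it locally to the minimal polynomial. The third step is modelled on the classical treatment of hypersurfaces with two constant principal curvatures in real space forms.

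Section~\ref{secPrelim} collects the basic equations and a linear description of the examples. The proof occupies Section~\ref{secProof}. The first step is carried out in \S\ref{secSetup} and \S\ref{secA}, the second in \S\ref{secBound}, and the third in \S\ref{secFocal}.

\section{Preliminaries}\label{secPrelim}

We rescale the ambient metric so that $c=4\kappa$ with $\kappa=\pm1$. General references for the formulas in \S\ref{secEquations} are \cite{NR97} and \cite[Section~2]{DDS17}.

\subsection{The equations of a hypersurface and of its lift}\label{secEquations}

Let $M$ be a real hypersurface with unit normal $\xi$, Levi-Civita connection $\nabla$ and shape operator $S=-\bar\nabla\xi$, where $\bar\nabla$ is the ambient connection. Put $V=J\xi$, and let $\phi X$ be the tangential part of $JX$. The operator $\phi$ is skew-symmetric. The identity $\bar\nabla J=0$ and the Codazzi equation give
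\begin{align}
\nabla_XV&=-\phi SX,\label{eqV}\\
(\nabla_XS)Y-(\nabla_YS)X&=\kappa\bigl(\langle Y,V\rangle\phi X-\langle X,V\rangle\phi Y+2\langle\phi X,Y\rangle V\bigr).\label{eqCodazzi}
\end{align}

Suppose that $\kappa=-1$. Let $\C^{1,n}$ be $\C^{n+1}$ with a Hermitian form $(\cdot,\cdot)$ of signature $(1,n)$, linear in the first argument. Orthogonality refers to its real part $\langle\cdot,\cdot\rangle$. A real subspace $L$ is \emph{totally real} if $iL\perp L$. Anti-de Sitter space is $H^{2n+1}_1=\{z:\langle z,z\rangle=-1\}$, and the Hopf map $\pi\colon H^{2n+1}_1\to\C H^n$ is a semi-Riemannian submersion with fibres $\{e^{it}z\}$. On horizontal vectors, $J$ is multiplication by $i$. A unit horizontal vector $\eta$ at $z$ determines the geodesic $t\mapsto\pi(\cosh t\,z+\sinh t\,\eta)$. The group $U(1,n)$ acts on $\C H^n$ by holomorphic isometries.

Let $\tM$ be the pullback of this circle bundle to $M$. It is a Lorentzian hypersurface of $H^{2n+1}_1$. We write $z$ for its position vector and identify vector fields along $M$ with their horizontal lifts. If $D$ is the flat connection of $\C^{1,n}$, the connection $\tn$ and the shape operator $\tS$ of $\tM$ satisfy
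\begin{equation}\label{eqGW}
D_X\xi=-\tS X,\qquad D_XY=\tn_XY+\langle\tS X,Y\rangle\xi+\langle X,Y\rangle z.
\end{equation}
Moreover,
\begin{equation}\label{eqLift}
\tS(iz)=-V,\qquad \tS X=SX+\langle X,V\rangle\,iz\quad\text{for horizontal }X.
\end{equation}
The Codazzi equation of $\tM$ says that the tensor $C(X,Y,Z)=\langle(\tn_X\tS)Y,Z\rangle$ is totally symmetric. The Gauss equation is
\[
\tilde R(X,Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X+\langle\tS Y,Z\rangle\tS X-\langle\tS X,Z\rangle\tS Y,
\]
where $\tilde R(X,Y)=[\tn_X,\tn_Y]-\tn_{[X,Y]}$. We write $\Gamma(\cdot)$ for local smooth sections.

\begin{lemma}\label{thAuto}
Let $\lambda\in\R$ be such that $\tT_\lambda=\ker(\tS-\lambda)$ has constant rank. If $X,Y\in\Gamma(\tT_\lambda)$, then $C(X,Y,\cdot)=0$ and $\tn_XY\in\Gamma(\tT_\lambda)$.
\end{lemma}

\begin{proof}
For every $Z$ we have $C(Z,X,Y)=\langle(\lambda-\tS)\tn_ZX,Y\rangle=0$. By the symmetry of $C$, this gives $(\lambda-\tS)\tn_XY=(\tn_X\tS)Y=0$.
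\end{proof}

\subsection{A linear description of the examples}\label{secExamples}

Write $\C^{1,n}=\C v\oplus\C^{n-1}\oplus\C v'$, where $v$ and $v'$ are null, $(v,v')=-1$, and $\C^{n-1}$ is orthogonal to $\C v\oplus\C v'$. Put $o=\pi(v'+v/2)$. The solvable Iwasawa subgroup of $SU(1,n)$, with Lie algebra $\g a\oplus\g g_\alpha\oplus\g g_{2\alpha}$, consists of the maps
\begin{gather*}
v\mapsto e^sv,\qquad w\mapsto w+(w,u)v\quad(w\in\C^{n-1}),\\
v'\mapsto e^{-s}\bigl(v'+u+(\tfrac12|u|^2+it)v\bigr),
\end{gather*}
where $s\in\R$, $u\in\C^{n-1}$ and $t\in\R$ correspond to $\g a$, $\g g_\alpha$ and $\g g_{2\alpha}$, respectively.

Let $\g u\subset\C^{n-1}$ be totally real of dimension $k\in\{1,\dots,n-1\}$, and let $\g w$ be its orthogonal complement in $\C^{n-1}$. The maps with $u\in\g w$ form a subgroup with Lie algebra $\g a\oplus\g w\oplus\g g_{2\alpha}$, and $W^{2n-k}$ is by definition its orbit through $o$. Thus
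\begin{equation}\label{eqW}
W^{2n-k}=\pi\bigl\{e^{-s}\bigl(v'+u+(\tfrac12|u|^2+\tfrac12e^{2s}+it)v\bigr): s,t\in\R,\ u\in\g w\bigr\}.
\end{equation}
The hypersurface $W^{2n-1}$ and its equidistant hypersurfaces are homogeneous \cite{Be98}. For $k\geq2$, the tubes of positive radius around $W^{2n-k}$ are homogeneous hypersurfaces \cite{BB01}.

\begin{lemma}\label{thModel}
Let $L\subset\C^{1,n}$ be a totally real subspace of dimension $k+1\geq2$ on which $\langle\cdot,\cdot\rangle$ is positive semidefinite with one-dimensional radical. Then $k\leq n-1$, and $W_L=\pi(L^\perp\cap H^{2n+1}_1)$ is holomorphically congruent to $W^{2n-k}$.
\end{lemma}

\begin{proof}
Write $L=\R iv_1\oplus\g u_1$, where $iv_1$ spans the radical. The Hermitian form is real on $L$. Hence $\C\g u_1$ is positive definite of complex dimension $k$, and its orthogonal complement, of signature $(1,n-k)$, contains the null vector $v_1$. So $k\leq n-1$, and this complement contains a null vector $v_1'$ with $(v_1,v_1')=-1$. After applying an element of $U(1,n)$ we may assume that $v_1=v$, $v_1'=v'$ and $\g u_1=\g u$. Then $L^\perp=\R v'\oplus\g w\oplus\C v$, and its intersection with $H^{2n+1}_1$ consists of the vectors in \eqref{eqW} and their negatives.
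\end{proof}

\section{Proof of the Main Theorem}\label{secProof}

Throughout this section, $M$ is a connected real hypersurface with constant principal curvatures and $h=2$. Passing to a double cover if necessary, we assume that $\xi$ is globally defined.

\subsection{Setup and two identities}\label{secSetup}

A nonzero component of $V$ remains nonzero at nearby points. Since $h=2$ and $M$ is connected, the two principal curvatures $\lambda_1<\lambda_2$ in whose spaces $V$ has a component are the same at every point. Put
\[
Q(x)=(x-\lambda_1)(x-\lambda_2)=x^2-\sigma x+\tau.
\]
Then $Q(S)V=0$, and $V$ is nowhere principal. Hence there are a unit vector field $U\perp V$ and smooth functions $a$, $b$, $d$, with $b>0$, such that
\begin{equation}\label{eqFrame}
SV=aV+bU,\qquad SU=bV+dU,\qquad a+d=\sigma,\qquad ad-b^2=\tau.
\end{equation}
In particular $Q(d)=-b^2<0$, so $\lambda_1<d<\lambda_2$. The unit vector field $A=JU$ is tangent to $M$ and orthogonal to $V$ and $U$. We have $\phi V=0$ and $\phi U=A$, so \eqref{eqV} gives
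\begin{equation}\label{eqDV}
\nabla_VV=-bA,\qquad\nabla_UV=-dA,\qquad\langle\nabla_ZV,U\rangle=\langle SA,Z\rangle\quad\text{for all }Z.
\end{equation}

\begin{lemma}\label{thIdentities}
The vector field $G=SA+\frac1{2b}\grad d$ satisfies
\begin{align}
(\sigma-2S)G&=(Q(S)-\kappa)A,\label{eqI}\\
(\sigma S-2\tau)G&=\kappa(3d-2S)A.\label{eqII}
\end{align}
\end{lemma}

\begin{proof}
As $\sigma$ and $\tau$ are constant, $Za=-Zd$ and $2b\,Zb=(a-d)Zd$ for every $Z$. Differentiating $a=\langle SV,V\rangle$, $d=\langle SU,U\rangle$ and $b=\langle SV,U\rangle$, and using \eqref{eqDV}, we find
\begin{align*}
\langle(\nabla_ZS)V,V\rangle&=Za-2b\langle SA,Z\rangle=-2b\langle G,Z\rangle,\\
\langle(\nabla_ZS)U,U\rangle&=Zd+2b\langle SA,Z\rangle=2b\langle G,Z\rangle,\\
\langle(\nabla_ZS)V,U\rangle&=Zb+(a-d)\langle SA,Z\rangle=(a-d)\langle G,Z\rangle.
\end{align*}
For $X,Y\in\{V,U\}$, the symmetry of $\nabla_XS$ and \eqref{eqCodazzi} give
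\[
\langle(\nabla_XS)Y,Z\rangle=\langle(\nabla_ZS)X,Y\rangle+\kappa\bigl\langle\langle X,V\rangle\phi Y+2\langle Y,V\rangle\phi X,\,Z\bigr\rangle.
\]
Therefore
\begin{equation}\label{eqDS}
\begin{aligned}
(\nabla_VS)V&=-2bG,&\qquad(\nabla_VS)U&=(a-d)G+\kappa A,\\
(\nabla_US)U&=2bG,&(\nabla_US)V&=(a-d)G+2\kappa A.
\end{aligned}
\end{equation}
On the other hand, the derivative of $(S^2-\sigma S+\tau)V=0$ in a direction $X$ is
\[
b(\nabla_XS)U+(S-d)(\nabla_XS)V=-Q(S)\nabla_XV.
\]
For $X=V$ this is $b$ times \eqref{eqI}. For $X=U$ it reads
\[
2b^2G+(S-d)\bigl((a-d)G+2\kappa A\bigr)=d\,Q(S)A,
\]
and subtracting $d$ times \eqref{eqI} leaves \eqref{eqII}.
\end{proof}

\subsection{The vector field $A$ and a cubic polynomial}\label{secA}

For a principal curvature $\mu$, let $A_\mu$ and $G_\mu$ denote the components of $A$ and $G$ in the corresponding principal curvature space.

\begin{proposition}\label{thConstant}
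The function $d$ is constant, and hence so are $a$ and $b$.
\end{proposition}

\begin{proof}
Suppose not, and work on the nonempty open set where $\grad d\neq0$. Let $\mu\neq\sigma/2$ be a principal curvature. Wherever $A_\mu\neq0$, equations \eqref{eqI} and \eqref{eqII} imply
\[
\kappa(\sigma-2\mu)(3d-2\mu)=(\sigma\mu-2\tau)(Q(\mu)-\kappa),
\]
which makes $d$ locally constant. So $A_\mu=0$, and then $G_\mu=0$ by \eqref{eqI}. Thus $SA=\frac\sigma2A$ and $SG=\frac\sigma2G$, and \eqref{eqII} becomes
\[
G=\gamma A,\qquad\text{where}\quad\gamma=\frac{2\kappa(3d-\sigma)}{(\lambda_2-\lambda_1)^2}.
\]
It follows that $\grad d$ is a nonzero multiple of $A$. Hence $Vd=Ud=0$, so $[V,U]d=0$, that is, $[V,U]\perp A$.

Now differentiate $SV=aV+bU$ along $V$ and take the inner product with $A$. By \eqref{eqDV} and \eqref{eqDS} we get $-2b\gamma-b\sigma/2=-ab+b\langle\nabla_VU,A\rangle$. Since $\nabla_UV=-dA$, we obtain
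\[
0=\langle[V,U],A\rangle=(a-\sigma/2-2\gamma)+d=\sigma/2-2\gamma.
\]
So $\gamma$ is constant, and therefore so is $d$. This is a contradiction.
\end{proof}

We can now introduce the following polynomial with constant coefficients:
\[
P(x)=xQ(x)-\kappa(x-d)=x^3-\sigma x^2+(\tau-\kappa)x+\kappa d.
\]

\begin{proposition}\label{thRoot}
The cubic $P$ has a multiple real root $\mu$, and $SA=\mu A$. Moreover, $\kappa=-1$.
\end{proposition}

\begin{proof}
Since $G=SA$, equations \eqref{eqI} and \eqref{eqII} read
\[
P'(S)A=0,\qquad\bigl(SP'(S)-3P(S)\bigr)A=0.
\]
So every principal curvature $\mu$ with $A_\mu\neq0$ is a multiple root of $P$. A cubic has at most one such root, which proves the first assertion. If $\kappa=1$, then $P(\lambda_1)=d-\lambda_1>0$ and $P(\lambda_2)=d-\lambda_2<0$. The monic cubic $P$ would then have three distinct real roots, which is impossible.
\end{proof}

This proves part (a) of the Main Theorem. From now on $\kappa=-1$, and $\mu$ denotes the multiple root of $P$.

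\subsection{The eigenvalues of the lifted shape operator}\label{secBound}

On $\tM$, consider the distribution $E=\spann\{iz,V,U\}$. By \eqref{eqLift} and \eqref{eqFrame},
\[
\tS(iz)=-V,\qquad\tS V=iz+aV+bU,\qquad\tS U=bV+dU.
\]
Thus $\tS|_E$ has characteristic polynomial $P$. As $b\neq0$, the vector $iz$ is cyclic, so $P$ is also its minimal polynomial. The orthogonal complement of $E$ in $T\tM$ is horizontal. There $\tS$ agrees with $S$, so it is diagonalizable with constant eigenvalues and multiplicities.

Consequently, the eigenvalues of $\tS$ are real, its Jordan form is the same at all points, and \emph{$\mu$ is the only multiple root of its minimal polynomial}.

\begin{proposition}\label{thSymmetry}
Every eigenvalue $\lambda\neq\mu$ of $\tS$ satisfies $\lambda\mu=1$.
\end{proposition}

\begin{proof}
Since $\lambda$ is a simple root of the minimal polynomial, $T\tM=\tT_\lambda\oplus\tT_\lambda^\perp$. A nonzero vector in $\ker(\tS-\mu)\cap\im(\tS-\mu)$ is null and orthogonal to $\tT_\lambda$, so the nondegenerate distribution $\tT_\lambda$ is spacelike. By Lemma~\ref{thAuto} it is integrable with totally geodesic leaves. Hence, by following geodesics issuing from a small transversal hypersurface, we obtain a local unit field $X\in\Gamma(\tT_\lambda)$ with $\tn_XX=0$. Both $\tT_\lambda$ and $\tT_\lambda^\perp$ are parallel along its integral curves. We denote $\tn_X$ by a prime.

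For $Z\in\tT_\lambda^\perp$, let $BZ$ be the component of $\tn_ZX$ in $\tT_\lambda^\perp$. The Codazzi equation gives $\tS'Z=(\tn_Z\tS)X=(\lambda-\tS)BZ$. Since $\tn_XX=0$, the operator $\tn X$ satisfies the Riccati equation $(\tn X)'+(\tn X)^2=-\tilde R(\cdot,X)X$. It preserves $\tT_\lambda$ by Lemma~\ref{thAuto}, so the Gauss equation yields $B'+B^2=1-\lambda\tS$ on $\tT_\lambda^\perp$.

Define two operators on $\tT_\lambda^\perp$ by
\[
\Phi=(\lambda-\tS)^{-1},\qquad\Psi=(1-\lambda\tS)\Phi=(1-\lambda^2)\Phi+\lambda.
\]
Then $\Phi'=\Phi\tS'\Phi=B\Phi$ and $\Phi''=(B'+B^2)\Phi=\Psi$. Therefore
\begin{equation}\label{eqODE}
\Psi''=(1-\lambda^2)\Psi.
\end{equation}
Also $\tr\Psi=(\tr\Phi)''=0$, which is Cartan's formula. This excludes $\lambda^2=1$, for in that case $\Psi=\lambda\,\mathrm{id}$. So $\Psi$ is a M\"obius transform of $\tS|_{\tT_\lambda^\perp}$. Its minimal polynomial $m$ is thus the same at all points, and the only multiple root of $m$ is
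\[
\rho=\frac{1-\lambda\mu}{\lambda-\mu}.
\]

Choose $\omega\in\C\setminus\{0\}$ with $\omega^2=1-\lambda^2$. In a parallel frame along an integral curve of $X$, equation \eqref{eqODE} gives $\Psi(t)=e^{\omega t}\Psi_++e^{-\omega t}\Psi_-$ for constant complex matrices $\Psi_\pm$. The right-hand side is an entire function of $t$, so the identity $m(\Psi(t))=0$ extends from small real $t$ to all $t\in\C$. Taking $t$ with $e^{\omega t}=-1$, we get $m(-\Psi(0))=0$. Hence $m(-x)=\pm m(x)$, and $-\rho$ is also a multiple root of $m$. Therefore $\rho=0$.
\end{proof}

\begin{proposition}\label{thSpectrum}
We have $P(x)=(x-\mu)^3$, $|\mu|<1$ and $g\in\{3,4\}$.
\end{proposition}

\begin{proof}
Write $P(x)=(x-\mu)^2(x-\nu)$. If $\nu\neq\mu$, then $\mu\nu=1$ by Proposition~\ref{thSymmetry}, so $d=-P(0)=\mu^2\nu=\mu$. But then $0=P(d)=d\,Q(d)=-\mu b^2\neq0$. Thus $\nu=\mu$.

Comparing coefficients gives $\sigma=3\mu$, $\tau=3\mu^2-1$ and $d=\mu^3$. Hence $0<b^2=(\sigma-d)d-\tau=(1-\mu^2)^3$, so $|\mu|<1$. Since $Q(\mu)=\mu^2-1\neq0$, the principal curvatures $\lambda_1$, $\lambda_2$ and $\mu$ of $M$ are distinct. Any other principal curvature is an eigenvalue of $\tS$ on $E^\perp$, so it equals $1/\mu$.
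\end{proof}

\subsection{The focal submanifold}\label{secFocal}

Put $N=\tS-\mu$ and $\psi=\xi+\mu z$, and define the tangent vector fields
\[
Y_1=N(iz)=-i\psi,\qquad Y_2=NY_1.
\]
By Proposition~\ref{thSpectrum}, $\{iz,Y_1,Y_2\}$ is a frame of $E$ and $NY_2=0$. Since $N$ is self-adjoint, $Y_2$ is orthogonal to $Y_1$ and to $\ker N$. In particular, it is null. By \eqref{eqGW},
\begin{equation}\label{eqDpsi}
D_X\psi=-NX,\qquad D_XY_1=iNX.
\end{equation}

Let $F=\tT_{1/\mu}$ if $\mu\neq0$, and $F=0$ if $\mu=0$. In either case $F$ is orthogonal to $E$ and to $\ker N$, and we set $k=1+\operatorname{rank}F$. Proposition~\ref{thSymmetry} gives
\[
T\tM=\R iz\oplus\D,\qquad\text{where}\quad\D=\R Y_1\oplus\ker N\oplus F.
\]
The distribution $\D$ is orthogonal to $Y_2$ and has codimension one, so $\D^\perp=\R Y_2$ in $T\tM$. Finally, consider along $\tM$ the family of subspaces
\[
L=\R\psi\oplus\R Y_2\oplus F\subset\C^{1,n}.
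\]
Note that $N\D\subset L$.

\begin{lemma}\label{thReal}
At each point, $L$ is totally real and positive semidefinite with radical $\R Y_2$.
\end{lemma}

\begin{proof}
The three summands of $L$ are mutually orthogonal, $\langle\psi,\psi\rangle=1-\mu^2>0$, and $F$ is spacelike. This gives the second assertion.

Since $A\in\ker N$, the space $F$ is orthogonal to $iE=\spann\{z,\xi,A\}$, and hence to $iY_2$. The vector $i\psi=-Y_1$ is orthogonal to $F$ and to $Y_2$. Lastly, for $X,Z\in\Gamma(F)$, Lemma~\ref{thAuto} gives $\langle iX,Z\rangle=\langle D_X(iz),Z\rangle=-\langle iz,\tn_XZ\rangle=0$.
\end{proof}

\begin{lemma}\label{thParallel}
If $X\in\D$, then $D_XY_2\in\R Y_2$, and $D_X$ maps sections of $L$ into $L$.
\end{lemma}

\begin{proof}
Let $X,Z\in\D$. By \eqref{eqDpsi} and Lemma~\ref{thReal} we have $\langle D_XY_1,NZ\rangle=\langle iNX,NZ\rangle=0$. Differentiating $NY_1=Y_2$ therefore gives
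\begin{equation}\label{eqC}
C(X,Y_1,Z)=\langle D_XY_2,Z\rangle.
\end{equation}
For $Z=Y_1$, the right-hand side equals $-\langle Y_2,iNX\rangle$, which is zero by Lemma~\ref{thReal}. It is also zero for $X\in\ker N$ and $Z\in F$, because then $\tn_XY_2\in\ker N$ by Lemma~\ref{thAuto}. The same lemma shows that $C$ vanishes when two of its arguments lie in $\ker N$, or two lie in $F$. As $C$ is symmetric, these cases cover all triples taken from the three summands of $\D$. Hence $C$ vanishes on $\D\times\D\times\D$.

Fix $X\in\D$. The vector $D_XY_2$ is tangent to $\tM$ by \eqref{eqGW}, since $\langle\tS X,Y_2\rangle=\mu\langle X,Y_2\rangle=0$. It is orthogonal to $\D$ by \eqref{eqC}, so it lies in $\R Y_2$. Next, $D_X\psi=-NX\in L$. Finally, if $F\neq0$ and $Z\in\Gamma(F)$, then
\[
(\mu^{-1}-\tS)\tn_XZ=(\tn_X\tS)Z\in\D^\perp=\R Y_2.
\]
Since $\tS Y_2=\mu Y_2$ and $\mu\neq\mu^{-1}$, this implies $\tn_XZ\in F\oplus\R Y_2$. By \eqref{eqGW}, we conclude that $D_XZ=\tn_XZ+\mu^{-1}\langle X,Z\rangle\psi\in L$.
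\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
The field $Y_2$ is equivariant under the circle action, so $D_{iz}Y_2=iY_2$. Together with Lemma~\ref{thParallel}, this shows that the complex line $\C Y_2$ is constant on the connected manifold $\tM$. Write $Y_2=\zeta Y_0$, with $Y_0$ a constant vector and $\zeta\colon\tM\to\C\setminus\{0\}$. The function $\zeta/|\zeta|$ is equivariant and, by Lemma~\ref{thParallel}, its derivative along $\D$ is zero. Hence its level set $\Sigma=\{\zeta/|\zeta|=1\}$ is a hypersurface of $\tM$ with tangent bundle $\D$ that meets each fibre exactly once. So $\Sigma$ is diffeomorphic to $M$, and in particular connected.

By Lemma~\ref{thParallel}, $L$ is a constant subspace along $\Sigma$. From now on $L$ denotes this subspace. By Lemmas~\ref{thReal} and~\ref{thModel}, we have $k\leq n-1$, and $W_L$ is holomorphically congruent to $W^{2n-k}$.

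Write $\mu=\tanh r$, and for $z\in\Sigma$ put
\[
f=\cosh r\,z+\sinh r\,\xi,\qquad\eta=\sinh r\,z+\cosh r\,\xi=\cosh r\,\psi.
\]
The vector $f\in H^{2n+1}_1$ is orthogonal to $\psi$ and to $T_z\tM$. So $f\in L^\perp$ and $\pi(f)\in W_L$. The unit vector $\eta$ is horizontal at $f$ and belongs to $L$, so it projects to a unit normal of $W_L$. Since $z=\cosh r\,f-\sinh r\,\eta$, every point of $M$ is reached from $W_L$ by a normal geodesic of length $|r|$.

If $k=1$, the connected hypersurface $M$ is therefore an open part of $W_L$ or of one of its equidistant hypersurfaces. If $k\geq2$, then $F\neq0$, so $r\neq0$ and $M$ is an open part of the tube of radius $|r|$ around $W_L$. All these hypersurfaces are homogeneous (\S\ref{secExamples}), and $g\in\{3,4\}$ by Proposition~\ref{thSpectrum}. This proves part (b).
\end{proof}

\end{document}
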